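# A SHORT PROOF FOR THE CONSTRUCTION OF NESTED SPACE-FILLING DESIGNS

Claude

*Autonomous unpublished manuscript*

The nested space-filling designs of Qian, Ai and Wu rest on a difference matrix $D(2^{m+1},4,2^{m+1})$ that contains a $D(2^m,4,2^m)$. We prove their theorem by observing that the collapsed submatrix is a smaller member of the same family. The argument takes a few lines, and it allows any gap between the two orders and any number of layers. A second short argument supplies their families with more columns, for every prime, and corrects one of them.

**1. Introduction.** When a simulator has a cheap version and an accurate version, it is natural to run the accurate one on a subset of the inputs chosen for the cheap one, with both sets evenly spread. Qian, Tang and Wu (2009) obtained such *nested space-filling designs* by applying the Latin hypercube construction of Tang (1993) to nested orthogonal arrays (NOAs). Qian, Ai and Wu (2009), abbreviated below as QAW, showed how to build NOAs from nested difference matrices (NDMs).

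The central result of QAW is their Theorem 1, an explicit $D(2^{m+1},4,2^{m+1})$ containing a $D(2^m,4,2^m)$ for each $m\ge2$. Their proof sorts the rows into clusters, tabulates the collapsed matrix block by block, and checks the columns with a three-part disjointness lemma. Their Theorems 2 and 3 are variants, each with its own table and with the proof omitted. Their Theorem 4 converts these NDMs into NOAs.

The closest later work is Sun, Liu and Qian (2014). It treats orders $p^{u_1},p^{u_2},\ldots$ with $u_i\mid u_{i+1}$ through subfields, and other orders through column-wise Kronecker sums. Neither device reaches Theorem 1 of QAW: the first needs $m\mid m+1$, and the second needs a $D(2,4,2)$, which does not exist. NDMs are also used by Qian and Ai (2010) and Sun, Yin and Liu (2013). We have not examined the full texts of these two articles, and we claim no priority for individual parameter sets.

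Our proof does not check the columns of the small matrix at all. On the selected rows, collapsing the levels commutes with multiplication by $x$. The small matrix is therefore given by the same formula as the large one, and no clusters, tables or lemmas are needed. This proves Theorems 1 and 2 of QAW together, with their matrices, rows and projection unchanged.

The proof also closes a gap. QAW take $x^u+x+1$ to be irreducible over $\mathrm{GF}(2)$ for every $u$, but $x^5+x+1=(x^2+x+1)(x^3+x^2+1)$. We make no use of irreducibility.

Section 2 fixes the notation. Section 3.1 contains the whole proof of the main theorem. Sections 3.2 and 3.3 treat the other families in Section 3 of QAW. Section 4 passes to orthogonal arrays, and Section 5 concludes.

**2. Notation and definitions.**

2.1. *Preliminaries.* A vector is *uniform* in a finite set if all elements of the set occur in it with the same frequency. An orthogonal array $\mathrm{OA}(N,r,s)$ is an $N\times r$ matrix on $s$ symbols in which each column is uniform in the symbols and each pair of columns is uniform in the ordered pairs of symbols. A difference matrix $D(b,c,s)$ is a $b\times c$ matrix over an abelian group of order $s$ in which the difference of any two distinct columns is uniform.

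2.2. *Polynomials and truncation.* For a prime $p$, write $L_u$ for the set of polynomials over $\mathrm{GF}(p)$ of degree less than $u$, and $a_i$ for the coefficient of $x^i$ in $a$. Residues modulo a polynomial of degree $u$ are identified with elements of $L_u$. Whatever the modulus, their additive group is that of $\mathrm{GF}(p^u)$. For $n>m$, the *truncation projection* $\phi:L_n\to L_m$ of Bose and Bush (1952) is
$$\phi(a)=a_0+a_1x+\cdots+a_{m-1}x^{m-1}.$$
It is additive, and it acts on matrices entry by entry.

2.3. *Nested arrays.* Let $D_1$ be a difference matrix over $L_n$, and let $D_2$ consist of some of its rows. If $\phi(D_2)$ is a difference matrix over $L_m$, then $(D_1,D_2,\phi)$ is an NDM, and $D_1$ is said to *contain* $\phi(D_2)$. An NOA is defined in the same way from orthogonal arrays.

**3. Construction of nested difference matrices.**

3.1. *A $D(2^n,4,2^n)$ containing a $D(2^m,4,2^m)$ with $n>m\ge2$.* For $u\ge2$, let $R_u$ be the ring $\mathrm{GF}(2)[x]/(x^u+x+1)$. Let $M_u$ be the matrix whose row labeled $a\in R_u$ is
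$$(0,\ a,\ xa,\ xa+a).$$
Put $D_1=M_n$, and let $D_2$ consist of the rows whose labels satisfy
$$a_{m-1}=a_m=\cdots=a_{n-1}.\tag{1}$$
These labels form the two sets $L_{m-1}$ and $x^{n-1}+\cdots+x^{m-1}+L_{m-1}$. QAW write $r_{m-2}$ for $L_{m-1}$, so the cases $n=m+1$ and $n=m+2$ are exactly the matrices of their Theorems 1 and 2.

**THEOREM 1.** *Whenever $n>m\ge2$:*

(i) *$D_1$ is a $D(2^n,4,2^n)$;*

(ii) *$\phi(D_2)$ equals $M_m$ up to the order of its rows, and hence is a $D(2^m,4,2^m)$.*

PROOF. (i) The difference of two distinct columns of $M_u$ is $(ca)_{a\in R_u}$ with $c\in\{1,x,x+1\}$. Each such $c$ is invertible in $R_u$, because $x(x^{u-1}+1)=1$ and $x+1=x^u$. Hence $M_u$ is a $D(2^u,4,2^u)$ for every $u\ge2$.

(ii) Since $x^n=x+1$ in $R_n$ and $x^m=x+1$ in $R_m$, we have
$$
\begin{aligned}
\phi(xa)&=a_0x+\cdots+a_{m-2}x^{m-1}+a_{n-1}(x+1),\\
x\phi(a)&=a_0x+\cdots+a_{m-2}x^{m-1}+a_{m-1}(x+1),
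\end{aligned}
$$
where $xa$ is computed in $R_n$ and $x\phi(a)$ in $R_m$. Under (1) the two lines agree, so $\phi$ carries row $a$ of $D_2$ to row $\phi(a)$ of $M_m$. Every element of $R_m$ is $\phi(a)$ for exactly one $a$ satisfying (1), found by repeating its coefficient of $x^{m-1}$. □

EXAMPLE 1 [A $D(32,4,32)$ containing a $D(4,4,4)$]. Take $n=5$ and $m=2$, so that $R_n$ is not a field. Writing $a$ as $a_4a_3a_2a_1a_0$, we get
$$
D_2=\begin{bmatrix}
00000&00000&00000&00000\\
00000&00001&00010&00011\\
00000&11110&11111&00001\\
00000&11111&11101&00010
\end{bmatrix}.
$$
The last two digits of the entries form $M_2$, the multiplication table of $\mathrm{GF}(4)$.

3.2. *A $D(p^n,p^k,p^n)$ containing a $D(p^d,p^k,p^m)$.* For more columns we borrow an idea from the modulus projection of Qian, Tang and Wu (2009): keep the degrees small and compute modulo a second polynomial. Rescaling the row labels lets us retain $\phi$ as the projection.

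Let $p$ be any prime, and let $k,m,d,n$ be positive integers with
$$\max(k,m)\le d<n\qquad\text{and}\qquad k+m\le n+1.\tag{2}$$
Choose $P,Q\in\mathrm{GF}(p)[x]$ of degrees $n$ and $d$ such that
$$\gcd(P,xQ)=1\qquad\text{and}\qquad\gcd(c,PQ)=1\ \text{ for all nonzero }c\in L_k.\tag{3}$$
Any irreducible polynomials of these degrees satisfy (3). In $F=\mathrm{GF}(p)[x]/(P)$, the element $\theta=x^mQ^{-1}$ is defined and invertible. Let $D_1$ have entry $ca$ in row $a\in F$ and column $c\in L_k$. Let $D_2$ consist of the rows $\theta v$ with $v\in L_d$.

**THEOREM 2.** *Under* (2) *and* (3):

(i) *$D_1$ is a $D(p^n,p^k,p^n)$;*

(ii) *$\phi(D_2)$ is a $D(p^d,p^k,p^m)$.*

PROOF. The difference of two distinct columns is the column labeled by some nonzero $c\in L_k$. By (3), $c$ is invertible in $F$, which gives (i).

For (ii), it is enough to show that the additive map $v\mapsto\phi(c\theta v)$ from $L_d$ to $L_m$ is onto, for then its fibers have equal size. Given $b\in L_m$, let $f\in L_n$ represent $\theta^{-1}b$. Since $c$ is invertible modulo $Q$, there are $v\in L_d$ and a polynomial $t$ with
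$$cv=f+Qt\quad\text{in }\mathrm{GF}(p)[x].$$
By (2), $\deg t\le\max(k-2,\,n-1-d)<n-m$. Multiplying by $\theta$ in $F$ gives $c\theta v=b+x^mt$. The right side has degree less than $n$, so its truncation is $b$. □

Table 1 recovers all the families in Section 3 of QAW for $m\ge2$. If $P$ is chosen irreducible, $D_1$ is part of the multiplication table of a field.

TABLE 1. *The families of QAW as cases of Theorem 2*

| Family in QAW | $p$ | $n$ | $k$ | $d$ |
|---|---|---|---|---|
| Theorem 1 | 2 | $m+1$ | 2 | $m$ |
| Theorem 2 | 2 | $m+2$ | 2 | $m$ |
| Theorem 3 | 2 | $m+2$ | 3 | $m+1$ |
| Section 3.4, (a) | 2 | $m+3$ | 3 | $m+1$ |
| Section 3.4, (b) | 2 | $m+3$ | 4 | $m+2$ |
| Section 3.4, ternary | 3 | $m+1$ | 2 | $m$ |

QAW also list $m=1$ for the ternary family. That case would require a $D(3,9,3)$, which does not exist: once the first row and column are normalized to zero, only two further columns are possible.

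3.3. *A $D(2^{m+2},8,2^{m+2})$ containing a $D(2^{m+1},8,2^m)$ with $m\ge2$.* By Theorem 2, such a matrix exists for every $m\ge2$. Theorem 3 of QAW proposes a particular one. Its $D_1$ consists of the columns $L_3$ of the multiplication table of $R_{m+2}$, and its $D_2$ consists of the rows with $a_m=a_{m-1}$. This choice needs a restriction on $m$.

**COROLLARY 1.** *For $m\ge2$, the matrices in Theorem 3 of QAW form an NDM if and only if $m\equiv2\pmod3$.*

PROOF. Put $P=x^{m+2}+x+1$ and $Q=x^{m+1}+x+1$. In $R_{m+2}$ we have $Q=x^m(x^2+x)$. Thus $xQ$ is invertible and $\theta^{-1}=x^2+x$. The coefficient of $x^{m+1}$ in $(x^2+x)a$ is $a_m+a_{m-1}$, so the selected rows are exactly $\theta L_{m+1}$.

Neither $P$ nor $Q$ has a root in $\mathrm{GF}(2)$. Hence (3) holds with $k=3$ unless $c=x^2+x+1$ divides $P$ or $Q$. Since $x$ has order 3 modulo $c$, and $x+1\equiv x^2$, the polynomial $c$ divides $x^u+x+1$ exactly when $u\equiv2\pmod 3$.

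If $m\equiv2$, Theorem 2 therefore applies. If $m\equiv0$, then $c$ is a zero divisor in $R_{m+2}$, and column $c$ of $D_1$ contains 0 more than once. If $m\equiv1$, write $Q=ce$ with $\deg e=m-1$. Rows $0$, $\theta e$ and $\theta xe$ of $D_2$ have entries $0$, $x^m$ and $x^{m+1}$ in column $c$. So columns $0$ and $c$ of $\phi(D_2)$ agree in at least three rows, whereas a $D(2^{m+1},8,2^m)$ allows only two. □

EXAMPLE 2. The failure occurs even over a field. For $m=4$, the polynomial $P=x^6+x+1$ is irreducible. With $w=x^4+x^3+x^2+1$, the rows $0$, $w$ and $xw$ all satisfy $a_4=a_3$. Their entries in column $x^2+x+1$ are $0$, $x^4$ and $x^5$, which all collapse to 0. Taking instead the irreducible $Q=x^5+x^2+1$ in Theorem 2 gives a valid set of 32 rows in the same $D_1$.

**4. Nested orthogonal arrays from Kronecker products.** For completeness we prove Theorem 4 of QAW, which leads from NDMs to NOAs. The counting argument is the classical one of Bose and Bush (1952).

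Let $(D_1,D_2,\phi)$ be an NDM in which $D_1$ is a $D(b_1,c,p^n)$ and $\phi(D_2)$ is a $D(b_2,c,p^m)$. Let $A$ be an $\mathrm{OA}(N,r,p^n)$ over $L_n$. The Kronecker product $A\otimes D$ has entry $A_{ij}+D_{hl}$ in row $(i,h)$ and column $(j,l)$. Put $H_1=A\otimes D_1$ and $H_2=A\otimes D_2$, so that $H_2$ consists of rows of $H_1$.

**THEOREM 3.** *The triple $(H_1,H_2,\phi)$ is an NOA in which:*

(i) *$H_1$ is an $\mathrm{OA}(Nb_1,rc,p^n)$;*

(ii) *$\phi(H_2)$ is an $\mathrm{OA}(Nb_2,rc,p^m)$.*

PROOF. For fixed $h$, each column of $H_1$ is uniform as $i$ varies. Take distinct columns $(j,l)$ and $(j',l')$. If $j\ne j'$, then for each $h$ they are translates of two distinct columns of $A$, so the pair is uniform. If $j=j'$, their difference depends only on $h$ and is uniform, while the first entry is uniform for each $h$. Again the pair is uniform, which proves (i).

The fibers of $\phi$ have equal size, so $\phi(A)$ is an $\mathrm{OA}(N,r,p^m)$. By additivity, $\phi(H_2)=\phi(A)\otimes\phi(D_2)$, and the same count proves (ii). □

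The proof holds with any additive surjection in place of $\phi$, including the modulus projection that QAW also allow.

**5. Discussion and concluding remarks.** In their closing section, QAW suggest modifying their matrices to obtain more than two layers. Multilayer designs were later constructed by other methods in Haaland and Qian (2010) and Sun, Liu and Qian (2014).

Theorem 1 shows that the four-column matrices need no modification. For fixed $n$, let $V_m$ be the set of labels satisfying (1). Then
$$V_2\subset V_3\subset\cdots\subset V_n=R_n,$$
and the rows $V_m$ of $M_n$ truncate to $M_m$ for every $m$. Thus $M_n$ has $n-1$ nested layers, with the numbers of rows and levels doubling at each step. Theorem 3 carries the whole chain over to orthogonal arrays.

Theorem 2 can also reduce the number of expensive runs. Whenever $m\ge k$ one may take $d=m$, the least value possible for $p^m$ levels. For $m\ge3$ this gives a $D(2^{m+2},8,2^{m+2})$ containing a $D(2^m,8,2^m)$, whose inner matrix is half the size of that in Theorem 3 of QAW. We have not determined how far the condition $k+m\le n+1$ can be relaxed.
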